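# Speed Selection in a Dilating Frame for Reaction-Diffusion Systems with Multiple Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a single ordinary boundary value problem whose solution displays the selected speeds of all the fields of a reaction-diffusion system at once. The comoving frame is replaced by a dilating one, which adds a linear drift and a logarithmic term to the equations. We prove that the mechanism is exact for nondegenerate block triangular cooperative systems, with any number of fields and any diffusion coefficients. It covers pulled, pushed and bistable fronts, anomalous speeds, and nonlinear resonances of every order. We also prove the plateau rule of Theodorakis and Leontidis when diffusion does not decrease along the couplings, and show that this rule is false in general.

## 1. The selection mechanism

A front invading an unstable state usually has a continuum of possible speeds, of which steep initial data select one. In a system

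$$u_t=Du_{xx}+f(u),\qquad D=\mathrm{diag}(d_1,\dots,d_N),\quad d_i>0,\tag{1}$$

different fields may select different speeds. Scale the fields so that the state $\mathbf 1=(1,\dots,1)$ invades the state $0$. Theodorakis and Leontidis [1] proposed to find the speeds by solving

$$D\psi''+v\psi'+f(\psi)=0,\qquad \psi(0)=\mathbf 1,\quad \psi(\ell)=0,\tag{2}$$

for large $\ell$ and a range of velocities $v$. The speed assigned to a field is the value of $v$ at which its midpoint jumps across the interval, producing a plateau in the graph of $v$ against the midpoint. They supported this rule with an integral identity and with examples.

Much has been learned since [2]. Cooperative systems have a general theory of slowest and fastest speeds [3], and pulled and pushed fronts can be continued numerically [4]. A field can also be driven by the far tail of another field, and then outrun both that field and its own uncoupled front. This anomalous spreading was noted by Weinberger, Lewis and Li [5]; see [6] for related linearly determined problems. Holzer [7] proved it for two Fisher-KPP equations and asked for a theory of block triangular systems. Faye, Holzer and Scheel [8] found that quadratic couplings create further resonant speeds, and proved their criterion for a two-field model. Avery, Dedina, Smith and Scheel [9] found that resonances can make the transition in a bounded domain gradual.

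These kinds of front have been treated by separate criteria, and Eq. (2) does not unify them. Consider

$$\begin{aligned}\partial_tu_j&=8\,\partial_x^2u_j+\alpha_ju_j(1-u_j),\qquad j=1,2,\\ \partial_tu_3&=\tfrac14\partial_x^2u_3+(4u_3+u_1u_2)(1-u_3),\end{aligned}\tag{3}$$

with $\alpha_j>0$ and $\alpha_1+\alpha_2=1/4$. We shall see that the third field moves at speed $17/4$. Yet for $\alpha_1\ne\alpha_2$ its limiting midpoint curve has no plateau, and no singularity of any kind, at that speed.

To repair the rule, write $u_i=e^{-t\rho_i(s,t)}$ with $s=x/t$. With primes denoting $\partial_s$, Eq. (1) becomes

$$t\,\partial_t\rho_i+\rho_i-s\rho_i'+d_i\rho_i'^2-\frac{d_i}{t}\rho_i''+\frac{f_i(u)}{u_i}=0.\tag{4}$$

The first term is small for a traveling front with an exponential tail, whatever its speed. This suggests dropping that term and freezing $t=T$. In the original variables we obtain

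$$\boxed{\,d_i\phi_i''+\frac xT\,\phi_i'+f_i(\phi)-\frac1T\,\phi_i\ln\phi_i=0,\qquad \phi(-L)=\mathbf 1,\quad\phi(L)=0.\,}\tag{5}$$

The principle is that *the selected speed of a field is the position of its front in Eq. (5), divided by $T$, in the limit of large $T$.* No velocity has to be scanned, and the type of front need not be known.

We prove this for $f\in C^1$ with $f(0)=f(\mathbf 1)=0$, under the following conditions in the cube $[0,1]^N$.

**(H1)** $\partial f_i/\partial u_j\ge0$ for $i\ne j$.

**(H2)** The fields form consecutive blocks, none of which depends on later blocks. Within a block, any field is linked to any other by a chain of couplings $j\to i$ with $\partial f_i/\partial u_j>0$ throughout the cube. We write $w$ for a block, $a$ for all earlier fields, and $F(a,w)$ for the reaction term of $w$.

**(H3)** $f$ has finitely many zeros. At each of them, the Perron eigenvalue (the eigenvalue of largest real part) of each block $\partial_wF$ is nonzero, and it is negative if $w=\mathbf 1$.

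**(H4)** Each source $F_i(a,0)$ either vanishes identically or lies between two positive multiples of a finite sum of monomials $a^m$.

The model class of [1], with nonnegative linear couplings, always satisfies (H1), (H2) and (H4). For polynomial $f$, (H4) is automatic. Indeed, $g=F_i(\cdot,0)$ is nonnegative and nondecreasing, so $g(a)$ is the maximum of $|g(a_1z_1,a_2z_2,\dots)|$ over $z$ in the cube. By equivalence of norms on polynomials of bounded degree, this is comparable to $\sum_m|g_m|a^m$.

Let $u$ solve Eq. (1) with $u(x,0)=\mathbf 1$ for $x<0$ and $u(x,0)=0$ for $x>0$.

**Theorem 1.** *Assume (H1)–(H4), and let $L/T\to\infty$ as $T\to\infty$. Eq. (5) has exactly one solution $\phi^T$ in the cube, and its components are strictly decreasing. There are a nonincreasing, left-continuous step function $U$, passing from $\mathbf 1$ to $0$ through zeros of $f$, and continuous functions $I_i\ge0$, such that*

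$$\lim_{t\to\infty}u(st,t)=U(s)=\lim_{T\to\infty}\phi^T(sT)\tag{6}$$

*away from the jumps of $U$, and, locally uniformly in $s$,*

$$-\lim_{t\to\infty}\frac{\ln u_i(st,t)}t=I_i(s)=-\lim_{T\to\infty}\frac{\ln\phi^T_i(sT)}T.\tag{7}$$

*Moreover, $I_i(s)>0$ exactly when $U_i(s)=0$.*

In particular, let $\theta\in(0,1)$ differ from the finitely many values of $U_i$, and define $\xi_i$ by $\phi_i^T(\xi_i)=\theta$. Then the level $\theta$ of $u_i$ has an asymptotic speed, and this speed is $\lim\xi_i/T$. By comparison, the same holds for all initial data lying between two translates of the step.

The drift in Eq. (5) is modeled on Dafermos's self-similar regularization of conservation laws, and it recalls the pinning of fronts in slowly varying flows [10]. The proof uses the Hamilton-Jacobi method for fronts [11], sliding [12], barriers of Fife-McLeod type [13], and counter-propagation at unstable states [14]. To our knowledge, Eq. (5) and its equivalence with Eq. (1) are new.

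## 2. Analytic derivation

Vector inequalities are componentwise, and $\ll$ means strict in every component. The positive constants $\kappa$ and $C$ may change from line to line, and $M$ is a Lipschitz constant of $f$. We use throughout that $f_i(p)\le f_i(q)$ whenever $p\le q$ and $p_i=q_i$.

**(a) The boundary value problems**

Consider $D\psi''+b(x)\psi'+G(\psi)=0$ on a finite interval, with values $\mathbf 1$ on the left and $B$ on the right. Here $0\le B\ll\mathbf 1$, $b$ is affine and nondecreasing, and $G(B)\ge0\ge G(\mathbf 1)$. Either $G$ is cooperative and $C^1$, or it is the reaction term of Eq. (5) and $B=0$.

Choose $k>b'$ so that $G+k\,\mathrm{id}$ is nondecreasing. Starting from $\psi_0=B$, solve

$$D\psi_{n+1}''+b\psi_{n+1}'-k\psi_{n+1}=-G(\psi_n)-k\psi_n$$

with the given boundary values. The iterates increase with $n$ and stay in $[B,\mathbf 1]$. Each is nonincreasing in $x$. Indeed, $p=\psi_{n+1}'$ is nonpositive at both ends and, inductively, satisfies $Dp''+bp'-(k-b')p\ge0$ weakly. The limit $\psi$ is therefore a nonincreasing solution.

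The strong maximum principle gives $B\ll\tilde\psi\ll\mathbf 1$ in the interior for any solution $\tilde\psi$ in $[B,\mathbf 1]$, and it gives $\psi'\ll0$ there. When $G\in C^1$, Hopf's lemma gives $\psi'\ll0$ at the ends too.

For $z>0$, the translate $\psi(x-z)$ is a supersolution lying strictly above $\tilde\psi$ at both ends of their common interval. As $z$ decreases to $0$, the strong maximum principle forbids a first interior contact, so $\tilde\psi\le\psi$. Sliding the other way proves uniqueness. For $b=v$ on $[0,\ell]$, the same argument shows that the solution increases with $\ell$ and decreases with $v$.

**(b) A block with frozen input**

Fix a block and an equilibrium $A_0$ of the earlier fields, and put $h=F(A_0,\cdot)$. Since $F(a,0)\ge0\ge F(a,\mathbf 1)$ for every block, each zero of $h$ extends to a zero of $f$. By (H3) it is therefore stable or unstable, according to the sign of its Perron eigenvalue. By (H2) it is either $0$ or $\gg0$, and either $\mathbf 1$ or $\ll\mathbf 1$.

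Let $\psi_\ell$ be the solution from (a) on $[0,\ell]$, with $b=v$ and $G=h$. As $\ell\to\infty$, it increases to a solution $\psi$ on $[0,\infty)$. The limit

$$Q=Q(A_0,v,B)=\psi(\infty)\ge B$$

is a zero of $h$.

(i) *If $Q\ne B$, then $Q$ is stable.*

Fix a small $r>0$ and define $y_\ell$ by $\sum_i\psi_{\ell,i}(y_\ell)=\sum_iQ_i-r$. Then $y_\ell\to\infty$. Along a subsequence, $\psi_\ell(y_\ell+\cdot)$ converges on $(-\infty,0]$ to a nonincreasing solution $\hat\psi\le Q$. Since zeros are isolated, $\hat\psi(-\infty)=Q$. Thus $\hat\psi$ is not constant, and (H2) gives $\hat\psi'\ll0$ for $y<0$.

Suppose that $Q$ is unstable, so that $Q\ne\mathbf 1$. Let $\mathbf e^*\gg0$ be the left Perron vector of $h'(Q)$. For large $y$, integration of the equation gives

$$v\,\mathbf e^*\!\cdot(\psi(y)-Q)=-\mathbf e^*\!\cdot D\psi'(y)+\int_y^\infty\mathbf e^*\!\cdot h(\psi)>0,$$

so $v>0$. The same computation for $Q-\hat\psi(-y)$ gives $v<0$, a contradiction.

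(ii) *Let $Q\ne B$ and $\sigma<v$. There is a nonincreasing $\psi_-$ on some $(-\infty,\ell]$, with $\psi_-(\ell)=B$ and with $\psi_-(-\infty)\ll\mathbf 1$ arbitrarily close to $Q$, such that*

$$D\psi_-''+\sigma\psi_-'+h(\psi_-)\ge\kappa\mathbf 1.\tag{8}$$

Let $h'(Q)\mathbf e=-\mu\mathbf e$, with $\mu>0$ and $\mathbf e\gg0$. Take $r$ in (i) so small that $h'(w)\mathbf e\le-\mu\mathbf e/2$ within distance $3r$ of $Q$. Consider $\psi_\ell-\delta\chi(y-y_\ell)\mathbf e$, where the smooth cutoff $\chi$ equals $1$ below $-2$ and $0$ above $-1$.

For $\psi_\ell$ itself, the left side of Eq. (8) is $(\sigma-v)\psi_\ell'\gg0$. On $[y_\ell-2,y_\ell-1]$ this is bounded below uniformly along the subsequence. Hence monotonicity and positivity survive there for small $\delta$, independent of $\ell$. Further left, wherever $\psi_\ell$ is within $2r$ of $Q$, the left side of Eq. (8) is at least $\delta\mu\mathbf e/2$.

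Now choose $Y$, and then $\ell$, so large that $\psi_\ell-Q$ is much smaller than $\delta$ in $C^2[Y,Y+1]$. Replace $\psi_\ell(y)$ by $\psi_\ell(Y+\tau(y-Y))$. Here $\tau$ is a fixed smooth nondecreasing function, equal to $1/2$ below $0$ and to the identity above $1$. For $y\le Y+1$ the left side of Eq. (8) remains above $\delta\mu\mathbf e/4$. This gives $\psi_-$.

(iii) Let $\Lambda(\lambda)$ be the Perron eigenvalue of $\lambda^2D+h'(Q)$. *Let $Q\ne\mathbf 1$ and $s>v$. Suppose either that $Q$ is stable and $\lambda=0$, or that $Q=0$, $\lambda>0$ and $\Lambda(\lambda)<v\lambda$. There is a nonincreasing $\psi_+$ on $[0,\infty)$, with $\psi_+(0)=\mathbf 1$, with $\psi_+(\infty)$ arbitrarily close to $Q$, and with components comparable to $e^{-\lambda y}$, such that*

$$D\psi_+''+s\psi_+'+h(\psi_+)\le-\kappa e^{-\lambda y}\mathbf 1,\qquad y\psi_+'-\psi_+\ln\psi_+\le Ce^{-\lambda y}\mathbf 1.\tag{9}$$

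Take $\psi_+=\psi+\delta\chi(y)e^{-\lambda y}\mathbf e$. Here $\mathbf e$ is the Perron vector for $\Lambda(\lambda)$, and $\chi$ rises from $0$ to $1$ on $[Y,Y+1]$. Choose $Y$ large and then $\delta$ small. On $[0,Y+1]$ the first inequality follows from $(s-v)\psi'\ll0$. Beyond $Y+1$ it follows from $\Lambda(\lambda)<v\lambda$ by linearization at $Q$. This settles the case $\lambda=0$.

If $\lambda>0$, choose $\lambda'>\lambda$ with $\Lambda(\lambda')<v\lambda'$, and let $\mathbf e'$ be its Perron vector. Beyond a fixed point, the functions $\psi_\ell\le\psi$ solve cooperative linear systems with matrices close to $h'(0)$. For these systems $e^{-\lambda'y}\mathbf e'$ is a strict supersolution. Since $\psi_\ell(\ell)=0$, the maximum principle bounds $\psi_\ell$ by $Ce^{-\lambda'y}\mathbf e'$, uniformly in $\ell$. Hence $\psi$ and $\psi'$ are $O(e^{-\lambda'y})$. Both $y\psi_{+,i}'/\psi_{+,i}$ and $\ln\psi_{+,i}$ then equal $-\lambda y+O(1)$, which proves the remaining claims.

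**(c) Comparison with the barriers**

We prove Eqs. (6) and (7) by induction on the blocks. Suppose that the theorem holds for the earlier fields, with limit profile $A(s)$. For the first block there is nothing to assume.

Let $w(x,T)$ denote the current block of either $u(x,T)$ or $\phi^T(x)$. In both cases $w$ is nonincreasing in $x$, and $0\ll w\ll\mathbf 1$ in the interior. *All upper and lower limits below are taken over both families together.* Their equality will therefore prove both convergence and agreement.

Let $\overline W(s)$ and $\underline W(s)$ be the upper and lower limits of $w(sT,T)$. Put $\rho_i(s,T)=-T^{-1}\ln w_i(sT,T)$ and

$$\overline I(s)=\limsup_{s'\to s,\;T\to\infty}\max_i\rho_i(s',T),\qquad\underline I(s)=\liminf_{s'\to s,\;T\to\infty}\min_i\rho_i(s',T).$$

By (H4), the total source $\sum_iF_i(a,0)$ has decay rate $K(s)=\min_m\sum_jm_jI_j(s)$, where $m$ runs over its monomials. We set $K=\infty$ if there is no source. By induction, $K(s)>0$ exactly when $F(A(s),0)=0$.

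(i) *Lower comparison. Let $\sigma$ not be a jump of $A$. Let $\psi\ge0$ be nonincreasing with $\psi(-\infty)\ll\mathbf 1$, and constant beyond some $\ell\le\infty$. Suppose that $D\psi''+\sigma\psi'+F(a,\psi)\gg0$ for $y<\ell$ and all $a$ near $A(\sigma)$. Suppose also that $w(\sigma T,T)\gg\psi(\eta T)$ for each $\eta>0$ and all large $T$. Then $\underline W(s)\ge\psi(-\infty)$ for all $s<\sigma$.*

Compare $w$ with $\psi(x-z)$ on $x\le\sigma T$. By monotonicity, the differential inequality holds with the actual $a$ throughout this region. For Eq. (5), increase $z$ from $-\infty$ to $sT$. For Eq. (1), take $z=sT-C$ with $C$ large, and increase $T$ from a large initial time.

The order is strict initially, at the ends of the region, and where $x-z\ge\ell$. At a first interior contact in component $i$, either equation gives $d_i\psi_i''+\sigma\psi_i'+F_i(a,\psi)\le0$, because $\psi_i'\le0$ and $-\psi_i\ln\psi_i\ge0$. This is impossible. Since $s<\sigma$ is arbitrary, the claim follows.

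Applying this to $\psi_-$, for $\sigma$ not a jump of $A$, we obtain

$$\underline W(s)\ge Q(A(\sigma),v,B)\quad\text{if }s<\sigma<v\text{ and }w(\sigma T,T)\gg B\text{ for large }T.\tag{10}$$

The case $Q=B$ is trivial.

For a second application, take $\sigma$ very negative, so that $A(\sigma)=\mathbf 1$. By (H3) there is a $q$ with $0\ll q\ll\mathbf 1$ and $F(\mathbf 1,q)\gg0$, such that $\mathbf 1$ is the only zero of $F(\mathbf 1,\cdot)$ in $[q,\mathbf 1]$. The function $q\,(1-\max(y,0)^3)$, $y\le1$, satisfies the hypotheses once $-\sigma$ is large. Thus

$$\underline W(s)\ge q\quad\text{for all sufficiently negative }s.\tag{11}$$

(ii) *Upper comparison. Let $\psi_+$ be as in (b)(iii), with $A(s)\le A_0$. If $\lambda>0$, suppose that some $\sigma>s$ satisfies*

$$\lambda(\sigma-s)<\min\{K(s),\underline I(\sigma)\}.\tag{12}$$

*Then $\overline W(s')\le\psi_+(\infty)$ for all $s'>s$.*

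Compare $w$ with $\psi_+(y)$, where $y=x-z\ge0$ and $z\ge sT$. If $\lambda>0$, restrict to $x\le\sigma T$. In this region

$$F(a,\psi_+)\le h(\psi_+)+o(1)\,e^{-\lambda y}\mathbf 1\qquad(T\to\infty).\tag{13}$$

For $\lambda=0$ this follows from $a\le A_0+o(1)$. For $\lambda>0$, replace $a$ by $\min(a,A_0)$ in the difference $F(a,\psi_+)-F(a,0)$. This costs $o(1)|\psi_+|$, and $F(a,0)=o(e^{-\lambda y})$ by Eq. (12).

For Eq. (5), decrease $z$ from the right end of the region to $sT$. For Eq. (1), take $z=sT+C$ with $C$ large, and increase $T$. The order is strict initially and at both ends, by Eq. (12) when $\lambda>0$. Since $x/T\ge s+y/T$, a first contact in Eq. (5) would give, by Eqs. (9) and (13),

$$0\le\bigl(-\kappa+C/T+o(1)\bigr)e^{-\lambda y}.$$

Eq. (1) gives the same inequality without $C/T$. Both are impossible for large $T$, which proves the claim.

**(d) The decay rates**

(i) *Bounds.* For $\lambda>0$, define $c_\lambda$ by $\lambda c_\lambda=\lambda^2\max d_i+M+1$. Then every field is at most $e^{-\lambda(x-c_\lambda T)}$. For Eq. (1) this is the comparison principle. For Eq. (5) it follows by sliding $e^{-\lambda(x-z)}\mathbf 1$, which is a strict supersolution for $z\ge c_\lambda T$. Hence $\underline I(s)/s\to\infty$ as $s\to\infty$.

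The $\rho_i$ are also locally bounded above. For Eq. (1), $u_i$ is at least $e^{-Mt}$ times a solution of the heat equation with step data. For Eq. (5), the function $p=-\phi_i'/\phi_i=\rho_i'$ satisfies

$$d_i\frac{dp}{dx}\ge d_ip^2-\frac xTp-M+\rho_i,\tag{14}$$

and it cannot blow up in the interior. It is therefore uniformly bounded where $x/T$ is bounded. Moreover $\rho_i(-1,T)\le M+1$ for large $T$, since otherwise $d_i\,dp/dx\ge d_ip^2+1$ on all of $[-T,0]$.

(ii) *Sources.* Suppose that $f_i(u)\ge S(u)-Mu_i$, with $S\ge0$ nondecreasing. For bounded $x/T$,

$$u_i(x,T)\ge\kappa\min_{T-1\le t\le T}S(u(x,t)),\qquad\phi_i(x-1)\ge\kappa S(\phi(x)).\tag{15}$$

The first bound follows from Duhamel's formula. The second follows by comparison with a parabola vanishing at $x-2$ and $x$. Taking $S=\kappa u_j$ along the chains in (H2) shows that every field of the block has the same upper rate $\overline I$. Taking $S=F_i(a,0)$ then gives

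$$\overline I\le K.\tag{16}$$

(iii) *Differential inequalities.* Define

$$c=\sup\{s:\overline I(s)=0\},\qquad c^+=\inf\{s:\overline W(s)=0\}.$$

Both are finite, by (i) and Eq. (11). Let $\Lambda(s,\lambda)$ be the Perron eigenvalue of $\lambda^2D+\partial_wF(A(s),0)$. It is convex in $\lambda$, because the Perron eigenvalue is increasing and convex in the diagonal entries [15].

If $K(s)>0$ and $a\le A(s)$, then $F(a,0)=0$, and (H1) gives $\partial_wF(a,0)\le\partial_wF(A(s),0)$ entrywise. Thus $\Lambda$ is nonincreasing in $s$ where $K>0$, and in particular for $s>c$.

Let $J$ be smooth. We claim that

$$\overline I-sJ'+\Lambda(s,J')\le0\tag{17}$$

at any local maximum $s>c$ of $\overline I-J$ that is not a jump of $A$, and that

$$\underline I-sJ'+\Lambda(s,J')\ge0\tag{18}$$

at any local minimum $s>c^+$ of $\underline I-J$ with $\underline I(s)<K(s)$.

To prove Eq. (17), we may assume that the maximum is strict. Let $\mathbf e$ be the Perron vector for $\Lambda(s,J'(s))$, and let $T_n$ be a sequence along which one family realizes $\overline I(s)$. Maximize

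$$\rho_i(s',T)+T^{-1}\ln\mathbf e_i-J(s')-\ln^2(T/T_n)$$

over $i$, over $s'$ near $s$, and over $T\in[T_n/2,2T_n]$. For Eq. (5), keep $T=T_n$.

At the maximizers, $s'\to s$, $T/T_n\to1$ and $\rho_i\to\overline I(s)>0$. Also $\rho_i'=J'$ and $\rho_i''\le J''$, and the first term of Eq. (4) either tends to zero or is absent. Maximality in $i$ means that $w\ge(w_i/\mathbf e_i)\mathbf e$. Since $w_i\to0$ and $F(a,0)\ge0$,

$$F_i(a,w)/w_i\ge[\partial_wF(A(s),0)\mathbf e]_i/\mathbf e_i+o(1).$$

Substitution in Eq. (4) gives Eq. (17).

For Eq. (18), minimize instead, with the sign of the last penalty reversed. Now $w\le(w_i/\mathbf e_i)\mathbf e$. We have $w\to0$ because $s>c^+$, and $F_i(a,0)/w_i\to0$ because $\underline I(s)<K(s)$. Every limit point of $a$ is at most $A(s)$, even at a jump, by left-continuity. The last displayed inequality is therefore reversed, and Eq. (18) follows.

Using only $F_i/w_i\ge-M$, the first argument gives $(\min d_i)J'^2-sJ'\le M$ at every local maximum of $\overline I-J$. An upper semicontinuous function with such locally bounded test slopes is locally Lipschitz, and its test inequalities hold wherever it is differentiable [16]. Hence

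$$\overline I-s\overline I'+\Lambda(s,\overline I')\le0\quad\text{for almost every }s>c.\tag{19}$$

**(e) The region $s<c$**

Take an open interval to the left of $c$ on which $A=A_0$ is constant. We claim that, for any $s<s'$ in it, some zero $Q\gg0$ of $h$ satisfies

$$\overline W(s')\le Q\le\underline W(s).\tag{20}$$

Choose $s<\sigma<v<s'<\sigma'$ in the interval.

Suppose first that $0$ is an unstable zero of $h$, with Perron vector $\mathbf e$. The function $\psi=\delta\mathbf e/(1+e^{\epsilon y})$ has $|\psi'|\le\epsilon\psi$ and $|\psi''|\le\epsilon^2\psi$. For small $\delta$ and $\epsilon$ it satisfies the differential inequality of (c)(i) at $\sigma'$. The boundary hypothesis holds because $\overline I(\sigma')=0$. Thus $\underline W(\sigma)\ge\delta\mathbf e$, and we take $B=\delta\mathbf e/2$, for which $h(B)\gg0$. In every other case we take $B=0$.

Now $Q=Q(A_0,v,B)$ is stable, either by (b)(i) or because $Q=B=0$ is a stable zero. Eq. (10) and the upper comparison with $\lambda=0$ give Eq. (20); the upper bound is trivial if $Q=\mathbf 1$. If $Q$ were $0$, we would have $\sigma'>c^+$, and $\underline I=0<K$ near $\sigma'$. Eq. (18) with $J=0$ would then contradict stability. So $Q\gg0$.

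Letting $s'\downarrow s$ in Eq. (20) shows that $\underline W=\overline W$ at every continuity point of $\overline W$ in the interval, and that the value is a zero of $h$. These functions are monotone, and the zeros are finite in number. Hence $w(sT,T)$ converges for $s<c$ to a positive step function, away from its jumps. By Eq. (11), this function equals $\mathbf 1$ far to the left. In particular, $\gamma=c^+-c\ge0$.

**(f) The region $s>c$**

(i) We first show that

$$\underline I(s+\gamma)\ge\overline I(s)\qquad(s>c).\tag{21}$$

Take a large $R$ at which Eq. (19) holds. Beyond $R$, replace $\overline I$ by the minimum of $\overline I$ and its tangent line at $R$. The resulting function $\tilde I$ is nondecreasing and grows at most linearly. It still satisfies Eq. (19), since $\Lambda$ is nonincreasing in $s$.

Let $J(s)$ be the average of $\tilde I(s-\gamma-r)$ against a smooth probability density on $0<r<\epsilon$. By monotonicity, Jensen's inequality and Eq. (16),

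$$J-sJ'+\Lambda(s,J')\le0,\qquad J\le K\qquad(s\ge c^++\epsilon).$$

The lower semicontinuous function $\underline I-J$ tends to $+\infty$, so it has a minimum on this half-line. Eq. (18) excludes a negative interior minimum. Hence $\underline I-J\ge-J(c^++\epsilon)\ge-\overline I(c+\epsilon)$. Letting $\epsilon\to0$ and $R\to\infty$ gives Eq. (21).

(ii) Finally we show that $\gamma=0$. Suppose that $\gamma>0$. Choose $0<\eta<\gamma$ so that $A=A_0$ is constant on $(c,c+\eta]$, and choose $v\in(c+\eta,c^+)$. Then $Q(A_0,v,0)=0$, since otherwise Eq. (10) would make $\overline I$ vanish just to the right of $c$.

Put $\lambda_0=\overline I(c+\eta)/\eta>0$. Averaging Eq. (19) over $(c,c+\eta)$ gives

$$\Lambda(\lambda_0)\le(c+\eta)\lambda_0<v\lambda_0.$$

Choose $\lambda\in(0,\lambda_0)$ with $\Lambda(\lambda)<v\lambda$, and put $\sigma=c^++\eta$. Take $s\in(v,c^+)$ so close to $c^+$ that $\lambda(\sigma-s)<\lambda_0\eta$. By Eqs. (16) and (21), both $K(s)$ and $\underline I(\sigma)$ are at least $\lambda_0\eta$, so Eq. (12) holds. The upper comparison now gives $\overline W=0$ to the right of $s$. This contradicts $s<c^+$.

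Thus $w(sT,T)\to0$ for $s>c$, and Eq. (21) gives $\underline I=\overline I$. This common rate is continuous, and it is positive exactly for $s>c$. The induction is complete, and Theorem 1 is proved. ∎

## 3. Analytic examples

We now compare the two mechanisms, first in a class where they agree and then for Eqs. (3).

**(a) Ordered diffusion coefficients**

**Theorem 2.** *Assume (H1)–(H4), and suppose that $d_j\le d_i$ whenever $j$ belongs to an earlier block than $i$. If $v$ is not a jump of $U$, the solution $\Psi_\ell$ of Eq. (2) satisfies $\Psi_\ell(r\ell)\to U(v)$ as $\ell\to\infty$, for every $0<r<1$.*

Each level $\theta$ as in Section 1 therefore lies within $o(\ell)$ of the right end below its selected speed, and within $o(\ell)$ of the left end above it. This is the plateau rule. It holds in particular for a single block, and for equal diffusion coefficients, as in Eq. (30) of [1].

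To prove the theorem, let $\Psi=\lim\Psi_\ell$. We show by induction on the blocks that the stated limit holds and that $\Psi(\infty)=U(v)$. We also show that, for $v>0$, a block vanishing in $U(v)$ is $O(e^{-\lambda y})$ in $\Psi$ for every $\lambda<v/(2d_+)$. Here $d_-$ and $d_+$ are the smallest and largest diffusion coefficients of that block.

Let $(A_0,W)$ be the value of $U$ near $v$ on the earlier fields and the current block. Let $P$ be the current block of $\Psi(\infty)$. Take $v_1<v$ close to $v$, and put $Q=Q(A_0,v_1,0)$. Eq. (10) gives $Q\le W$, and the comparison $u(x,t)\le\Psi(x-vt)$ for $x\ge vt$ gives $W\le P$. We show that $P\le Q$, which is trivial if $Q=\mathbf 1$.

(i) If $Q$ is stable, take $\psi_+$ with $\lambda=0$ and $s=v$. Slide $\psi_+(y-z)$ from $z=\ell$ down to a large fixed $z$. As in Section 2(c)(ii), this gives $P\le Q$.

(ii) If $Q$ is unstable, then $Q=0$. Let $\psi$ be the half-line solution defining $Q$. The functions $-T^{-1}\ln\psi_i(sT)$, $s>0$, are locally bounded, by the argument of Eq. (14). They satisfy Eq. (4) with its first three terms replaced by $-v_1\rho_i'$. Since $\psi\to0$, the proof of Eq. (17) gives $\Lambda(\lambda)\le v_1\lambda$ for the slope $\lambda\ge0$ of any upper test function. As $\Lambda(0)>0$, we must have $\lambda>0$ and $v_1>0$.

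(iii) Consequently, whenever $Q=0$ and $v>0$, whether $Q$ is stable or not, $\Lambda(\lambda)-v\lambda$ has a negative minimum at some $\lambda_*>0$. Since $2d_-\lambda\le\Lambda'(\lambda)\le2d_+\lambda$,

$$\frac v{2d_+}\le\lambda_*\le\frac v{2d_-}.$$

Take $\lambda$ slightly below $\lambda_*$, and raise $v_1$ toward $v$ until $\Lambda(\lambda)<v_1\lambda$. This keeps $Q=0$. Each monomial of the source contains a field that vanishes in $A_0$. By induction and the ordering of the diffusion coefficients, the source is therefore $o(e^{-\lambda y})$. So Eq. (13) holds as $z\to\infty$, and sliding $\psi_+$ gives $P=0$ with the required decay.

Thus $P=W=Q$. Applying this at a slightly larger velocity gives $Q(A_0,v_2,0)=W$ for some $v_2>v$. If $W\ne0$, slide the corresponding $\psi_-$, with $\sigma=v$, from the left through $[0,r'\ell]$, where $r<r'<1$. The earlier fields are at least $A_0-o(1)$ there. This gives the lower bound $W$ at $r\ell$, and $\Psi_\ell\le\Psi$ gives the upper bound. ∎

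**(b) A resonant system**

Eqs. (3) satisfy (H1)–(H4), and $U_3$ takes only the values $0$ and $1$. Let $c_3$ be its jump. We first show that $c_3=17/4$.

(i) Comparison gives $u_j\le e^{-x/2+(2+\alpha_j)t}$ for $j=1,2$, and then $u_3\le(1+t)e^{-x+17t/4}$. Hence $c_3\le17/4$.

Conversely, Eq. (19) gives $I_j(8)\le2-\alpha_j$, so $I_3(8)\le15/4$ by Eq. (16). Put $Z=I_3-s+17/4$, so that $Z(8)\le0$. Since $\lambda^2/4+4\ge17/4+(\lambda-1)/2$, Eq. (19) gives $Z\le(s-\frac12)Z'$ for almost every $s>c_3$. If $c_3<17/4$, then $Z/(s-\frac12)$ is nondecreasing on $[17/4,8]$. This forces $I_3(17/4)\le0$, a contradiction.

The selected speed is thus $17/4$, and by Theorem 1 the midpoint in Eq. (5) satisfies $\xi_3/T\to17/4$.

(ii) Now consider Eq. (2) for $v>3$, with midpoint $\zeta$ defined by $\psi_3(\zeta)=1/2$. Put

$$\mu_j^\pm=\frac{v\pm\sqrt{v^2-32\alpha_j}}{16},\qquad\beta=\mu_1^++\mu_2^+,\qquad\nu=2\bigl(v-\sqrt{v^2-4}\bigr).$$

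We claim that

$$\lim_{\ell\to\infty}\zeta/\ell=\max\{0,\,1-\beta/\nu\}.\tag{22}$$

For $j=1,2$, the function $p=-\psi_j'/\psi_j$ obeys

$$8p'=8(p-\mu_j^+)(p-\mu_j^-)-\alpha_j\psi_j.$$

It cannot cross $\mu_j^+$ upward, and it tends to $+\infty$ at $\ell$, so $p>\mu_j^+$. Also $p(\ell-1)\le C$, since there is no earlier blow-up. Integration of the equation then bounds $\int_0^{\ell-1}(p-\mu_j^+)$ uniformly in $\ell$. Therefore $\psi_1\psi_2\le e^{-\beta y}$ on $[0,\ell]$, and $\psi_1\psi_2\ge\kappa e^{-\beta y}$ on $[0,\ell-1]$.

For $\nu'$ slightly above $\nu$, we have $\nu'^2/4-v\nu'+4<0$. Comparison with the linearized equation gives

$$\psi_3\le C\exp\bigl(-\nu'y+\max\{0,\nu'-\beta\}\,\ell\bigr).$$

Letting $\nu'\downarrow\nu$ proves the upper bound in Eq. (22).

For the lower bound, the argument of Eq. (15) gives $\psi_3(\ell-2)\ge\kappa e^{-\beta\ell}$. The function $p=-\psi_3'/\psi_3\ge0$ satisfies

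$$p'/4\ge p^2/4-vp+4(1-\psi_3).$$

Fix $0<\nu'<\nu$, and define $y_\delta$ by $\psi_3(y_\delta)=\delta$ for a small $\delta$. Beyond $y_\delta$, the function $p$ reaches $\nu'$ within a bounded distance and then stays above it. Hence $\kappa e^{-\beta\ell}\le Ce^{-\nu'(\ell-y_\delta)}$, that is, $y_\delta\ge(1-\beta/\nu')\ell-C$.

Finally, $\psi_3'$ is uniformly bounded, so integration of the third equation bounds $\int_0^\ell\psi_3(1-\psi_3)$. Thus $y_\delta-\zeta\le C$, and Eq. (22) follows.

(iii) The limit (22) is continuous in $v$, so there is no plateau at any $v>3$. At $v=17/4$ we have $\nu=1$. By concavity of the square root, $\beta\le1$ there, with equality only when $\alpha_1=\alpha_2$.

For $\alpha_1=\alpha_2$, the midpoint leaves the left end gradually at the selected speed, much as in [9]. For $\alpha_1\ne\alpha_2$, it leaves at a strictly larger speed, and the curve (22) is analytic with nonzero slope at $17/4$. The plateau rule therefore cannot be saved by using the speed at which the midpoint first moves.

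## 4. Concluding remarks

Under (H1)–(H4), the dilating frame problem (5) reproduces, as $T\to\infty$, every front speed of Eq. (1), the states between fronts of different speeds, and the exponential decay rates ahead of them. The uniformly moving frame gives the correct speeds when the diffusion coefficients are ordered. It can fail when one field is driven by the tails of others. Eq. (5) succeeds there because its logarithmic term makes its tails obey the same limiting equation as those of Eq. (1).

We have not estimated the rate of convergence in $T$. The proof also does not cover noncooperative systems, or feedback between different blocks.
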